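\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\iR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\begin{center}
{\bf\Large Critical mass and quantized blow-up for the time fractional Keller--Segel system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}
\begin{abstract}
We consider the parabolic-elliptic Keller--Segel system with a time derivative of order $\alpha\in(0,1)$, in the plane and in bounded planar domains. The initial density is an arbitrary nonnegative, bounded and integrable function. Our main theorem says that blow-up in finite time occurs at finitely many points, each of which receives exactly the mass $8\pi$, or $4\pi$ if it lies on the boundary. For $\alpha=1$ this is false. In the plane we obtain that a solution is global if and only if its mass is at most $8\pi$. The proof makes no use of the free energy. It combines Zacher's method of nonlinear test functions for time fractional equations with a cancellation property of the fractional integral. As applications we show that blow-up is always of type II, identify its profile along sequences of times, and describe global solutions of subcritical and critical mass.
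\end{abstract}
\vspace{0.7em}
\begin{center}
{\bf AMS subject classification:} 35R11, 35B44, 45K05, 92C17
\end{center}

\noindent{\bf Keywords:} Keller--Segel system, fractional derivative, critical mass, mass quantization, Moser iterations, subdiffusion

\section{Introduction and main result}
Let $\alpha\in(0,1)$ and let $\Omega$ be a domain in $\iR^2$. The subject of this paper is the chemotaxis equation
\begin{equation}\label{KS}
\partial_t^\alpha(u-u_0)-\dv\,(Du-uDv)=0,\quad t>0,\ x\in\Omega.
\end{equation}
The unknown $u$ is a density with initial value $u_0$, the potential $v$ is generated by $u$ through an elliptic equation, and $D$ is the gradient in $x$. With $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ and $(f_1*f_2)(t)=\int_0^tf_1(t-s)f_2(s)\,ds$, the time derivative is $\partial_t^\alpha w=\partial_t(g_{1-\alpha}*w)$.

For $\alpha=1$ this is the Keller--Segel model of cells that are attracted by a substance which they secrete. Orders $\alpha<1$ have been proposed for cells that move subdiffusively, for instance in a crowded medium, see \cite{LH}. The basic question is for which values of the total mass aggregation overcomes diffusion in finite time.

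We work under the following assumptions.
\begin{itemize}
\item[{\bf (H1)}] One of two cases occurs.
\begin{itemize}
\item[(P)] $\Omega=\iR^2$ and $G(x,y)=-\frac1{2\pi}\log|x-y|$.
\item[(N)] $\Omega$ is bounded with $C^\infty$ boundary, and $G$ is the Green function of $-\Delta+1$ with Neumann boundary condition.
\end{itemize}
In both cases $Dv(t,x)=\int_\Omega D_xG(x,y)u(t,y)\,dy$.
\item[{\bf (H2)}] $u_0\in L_1(\Omega)\cap L_\infty(\Omega)$, $u_0\ge0$, and $M:=\int_\Omega u_0\,dx>0$.
\end{itemize}
A {\em weak solution} of (\ref{KS}) on $[0,T)$ is a function $u$ such that for every $T'<T$
\begin{gather*}
u\in C([0,T'];L_1(\Omega))\cap L_\infty((0,T')\times\Omega)\cap L_2([0,T'];H^1_2(\Omega)),\\
g_{1-\alpha}*(u-u_0)\in{}_0H^1_2([0,T'];H^1_2(\Omega)'),
\end{gather*}
where the subscript $0$ indicates a vanishing trace at $t=0$, and such that for a.a.\ $t$
\begin{equation}\label{weak}
\langle\partial_t^\alpha(u-u_0),\psi\rangle+\int_\Omega(Du-uDv\,|\,D\psi)\,dx=0,\quad\psi\in H^1_2(\Omega).
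\end{equation}
In case (N) this includes the no-flux boundary condition. There is a unique weak solution on a maximal interval $[0,T)$. It is nonnegative and has mass $M$ at all times (Proposition \ref{local}). We call it {\em the solution}.

Put $m_*(a)=8\pi$ for $a\in\Omega$ and $m_*(a)=4\pi$ for $a\in\partial\Omega$. Let $M_*$ be the least value of $m_*$, so that $M_*=8\pi$ in case (P) and $M_*=4\pi$ in case (N).

\begin{satz}\label{main}
Let $\alpha\in(0,1)$ and assume (H1) and (H2). Suppose that the solution $u$ has a finite maximal existence time $T$. Then there are a nonempty finite set $\cS\subset\overline\Omega$ and a nonnegative function $f\in L_1(\Omega)$, $f\not\equiv0$, such that $u$ is bounded on $(0,T)\times(\Omega\setminus O)$ for every neighbourhood $O$ of $\cS$, and
\begin{equation}\label{quant}
u(t,x)\,dx\ \rightharpoonup\ \sum_{a\in\cS}m_*(a)\,\delta_a+f(x)\,dx\quad\mbox{as }t\to T
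\end{equation}
weakly in the sense of measures. The limit has mass $M$. In particular, the solution is global whenever $M\le M_*$.
\end{satz}

The number $M_*$ cannot be improved (Theorem \ref{blow}). In the plane every solution of larger mass blows up, so that
\begin{equation}\label{dich}
T=\infty\quad\Longleftrightarrow\quad M\le8\pi .
\end{equation}
No symmetry and no moment condition is required.

Let us compare this with the case $\alpha=1$. There the existence of a threshold goes back to J\"ager and Luckhaus \cite{JL}. Its value was found in \cite{Bi}, \cite{GZ}, \cite{NSY}, \cite{Na} for bounded domains and in \cite{BDP}, \cite{BCM} for the plane. The equivalence (\ref{dich}) without moment conditions is due to Wei \cite{Wei}. Senba and Suzuki \cite{SS} proved the analogue of (\ref{quant}) with point masses of size {\em at least} $m_*(a)$. Equality can fail: Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN} constructed a solution in which two peaks collide at the blow-up time and form a point mass $16\pi$, as predicted formally in \cite{SSV}. Theorem \ref{main} shows that memory excludes such collisions for every $\alpha<1$.

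We draw several further conclusions. Blow-up is always faster than the scaling of the equation suggests: $(T-t)^\alpha|u(t)|_{L_\infty}\to\infty$. Near an interior blow-up point and along suitable times, $u$ is close to one rescaled copy of the steady state $8(1+|x|^2)^{-2}$ (Theorem \ref{typeII}). Solutions with $M<M_*$ are bounded uniformly in time (Theorem \ref{sub}). In the plane, solutions with $M=8\pi$ and finite second moment are global but unbounded (Theorem \ref{crit}).

The usual approach to the critical mass rests on the decay of the free energy $\int u\log u-\frac12\int uv$, and hence on the chain rule in time. For $\alpha<1$ the chain rule is replaced by the identity (\ref{fund}) below. In his proof of the weak Harnack inequality, Zacher \cite{Z} showed that this identity, applied to the Yosida approximation of $\partial_t^\alpha$, allows one to test with localized powers of a weak solution and to run Moser's iteration. He also used that the past of a nonnegative function enters the equation with a definite sign. We use these ideas in three places. Positive powers give regularity where the local mass is small, the power $-1/2$ gives the profile, and the sign of the past shows that $f\not\equiv0$.

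The identity has a useful sign only for convex functionals, and the interaction part of the free energy is concave. We therefore determine the point masses from local moments, which are linear in $u$. Here we follow Senba and Suzuki \cite{SS} and Suzuki \cite{Su}, from whom we take the symmetrization of the drift, the scheme of the small mass estimate, and the use of parabolic rescaling limits in the space of measures. The new ingredient is that an increment of a fractional integral is given by a kernel of {\em mean zero} (Lemma \ref{kernel}). Used for the order $\alpha$, this shows that the rescaling limit at a point mass is constant in time. Used for the order $1-\alpha$, it shows that the virial of the point mass vanishes, and this fixes the mass.

The closest earlier work on (\ref{KS}) is by Li, Liu and Wang \cite{LLW}. For a class of equations that contains case (P), they proved local existence, positivity, conservation of mass, global existence for small data, and blow-up by a moment argument. Li and Liu \cite{LL} constructed global weak solutions in the plane for sufficiently small mass. Small data results for the system in which $v$ also solves a time fractional equation are given in \cite{ACH}; we do not treat that system. To our knowledge, global existence up to the critical mass and the structure of blow-up have been open for every $\alpha\in(0,1)$.

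Section 2 contains the tools on fractional operators, the estimates for the symmetrized drift, and a compactness lemma. Theorem \ref{main} is proved in Section 3, and the sharpness of $M_*$ in Section 4. The applications follow in Section 5.

\section{Preliminaries}
We write $k=g_{1-\alpha}$, so that $k*g_\alpha=1$. The norms of $L_p$ and $H^1_2$ are denoted by $|\cdot|_p$ and $|\cdot|_{H^1}$. A nonnegative function $w$ is identified with the measure $w\,dx$; thus $w\{\dots\}$ is the integral of $w$ over the indicated set. Vague convergence of measures means convergence against continuous functions with compact support in $\overline\Omega$, or in $\iR^2$, according to the context.

\subsection{The fundamental identity and fractional differential inequalities}
We recall the following facts from \cite[Section 2.2]{Z}. There are kernels $h_n\in L_{1,loc}(\iR_+)$ such that $h_n*\varphi\to\varphi$ in $L_p([0,T'];Y)$ for every $\varphi$ in this space, where $1\le p<\infty$ and $Y$ is a Banach space. The kernels $k_n=k*h_n$ are nonnegative, nonincreasing, and lie in $H^1_1([0,T'])$. For $H\in C^1$ and bounded measurable $w$ one has, for a.a.\ $t$,
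\begin{align}
H'(w(t))\,&\partial_t(k_n*w)(t)=\partial_t\big(k_n*H(w)\big)(t)+\big(H'(w(t))w(t)-H(w(t))\big)k_n(t)\nonumber\\
&+\int_0^t\Big(H(w(t-s))-H(w(t))-H'(w(t))[w(t-s)-w(t)]\Big)[-\dot k_n(s)]\,ds.\label{fund}
\end{align}
If $H$ is convex and $H(0)=0$, the last two terms are nonnegative.

For $y\in C([0,T'])$ and $F\in L_1([0,T'])$ we write $\partial_t^\alpha(y-y(0))\le F$ if the function $1*F-k*(y-y(0))$ is nondecreasing.

\begin{lemma}\label{ode}
Let $y\in C([0,T'])$.

(a) If $\partial_t^\alpha(y-y(0))\le F$, then $y\le y(0)+g_\alpha*F$ a.e.

(b) If $\partial_t^\alpha(y-y(0))\le B-y$ with a constant $B$, then $y\le\max\{y(0),B\}$.

(c) If $y\ge0$ on $[0,T']$ and $(k*y)(t)-ct$ is nondecreasing on some interval $[t_1,T']$, then $y(T')\ge c\,g_{1+\alpha}(T'-t_1)$.
\end{lemma}
{\em Proof:} The class of nondecreasing continuous functions that vanish at $0$ is preserved under convolution with nonnegative kernels. Convolving with $g_\alpha$ and differentiating gives (a).

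For (b), put $z=y-\max\{y(0),B\}$. Then $-(k+1)*z$ belongs to this class. The solution $\varrho$ of $\varrho+\varrho*g_\alpha=g_\alpha$ is nonnegative \cite[Chapter 5]{GLS} and satisfies $\varrho*(k+1)=1$. Hence $-1*z$ is nondecreasing, that is, $z\le0$.

Part (c) uses the time shift of \cite[Section 3.1]{Z}. With $\tilde y(s)=y(t_1+s)$ we have
\[
(k*y)(t_1+s)=(k*\tilde y)(s)+\int_0^{t_1}k(t_1+s-\tau)y(\tau)\,d\tau .
\]
The last term is nonincreasing in $s$, so $(k*\tilde y)(s)-cs$ belongs to the class above. Convolving with $g_\alpha$ and differentiating gives $\tilde y\ge cg_{1+\alpha}$. $\square$

\subsection{Increments of fractional integrals}
Extend $g_\beta$ by zero to $(-\infty,0]$ and put
\[
K_{\beta,h}(\tau)=g_\beta(\tau)-g_\beta(\tau-h),\quad\tau,h>0 .
\]
\begin{lemma}\label{kernel}
Let $\beta\in(0,1)$ and $h>0$. Then
\begin{equation}\label{zero}
\int_0^\infty K_{\beta,h}\,d\tau=0,\qquad\int_0^\infty|K_{\beta,h}|\,d\tau=\frac{2h^\beta}{\Gamma(1+\beta)}.
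\end{equation}
If $\varphi\in L_\infty([0,t])$, and if $\varphi$ and $g_\beta*\varphi$ are extended by zero to negative times, then
\begin{equation}\label{incr}
(g_\beta*\varphi)(t)-(g_\beta*\varphi)(t-h)=\int_0^\infty K_{\beta,h}(\tau)\varphi(t-\tau)\,d\tau.
\end{equation}
\end{lemma}
{\em Proof:} The integral of $K_{\beta,h}$ over $(0,L)$ is $g_{1+\beta}(L)-g_{1+\beta}(L-h)$. It tends to $0$ as $L\to\infty$ because $\beta<1$. The kernel is positive on $(0,h)$ and negative on $(h,\infty)$, which gives the second formula. Formula (\ref{incr}) is a change of variables. $\square$

\medskip
For $\beta=1$ the kernel is the characteristic function of $(0,h)$, and the first formula in (\ref{zero}) fails.

\subsection{The Green function and symmetrization}\label{secG}
The function $G$ is symmetric and satisfies
\begin{equation}\label{DG}
|D_xG(x,y)|\le C|x-y|^{-1}.
\end{equation}
In case (N) it is positive. To each $a\in\overline\Omega$ we attach a radius $\delta$, a relatively open neighbourhood $U\subset\overline\Omega$, and a chart $X:U\to\iR^2$ with $X(a)=0$.

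If $a\in\Omega$, we take $X(x)=x-a$ and $U=B(a,\delta)$, where $\delta=\frac12\dist(a,\partial\Omega)$ in case (N) and $\delta=\infty$ in case (P). Then
\[
G(x,y)=-\tfrac1{2\pi}\log|X(x)-X(y)|+G_0(x,y).
\]
If $a\in\partial\Omega$, we let $X$ be a conformal diffeomorphism of $U$ onto a half disc $\{|z|<\delta,\ z_2\ge0\}$ which maps $U\cap\partial\Omega$ onto the diameter. We arrange that $|X'(a)|=1$ and that $X$ is the restriction of a smooth chart of the same kind with a larger radius. With $\bar z=(z_1,-z_2)$,
\[
G(x,y)=-\tfrac1{2\pi}\log|X(x)-X(y)|-\tfrac1{2\pi}\log|X(x)-\overline{X(y)}|+G_0(x,y).
\]
In case (P) we have $G_0=0$. In case (N) the gradient of $G_0$ is bounded on $U\times U$. This follows from local $H^2_3$ estimates, since $\Delta_xG_0=G(\cdot,y)$ is bounded in $L_3$ and $G_0$ satisfies the Neumann condition. These facts are standard, see \cite{SS} and \cite{Su}.

Put $d=|X|$ on $U$ and $d=\delta$ on $\overline\Omega\setminus U$. This function is Lipschitz. We call $\Phi\in C_0^\infty(B(0,1))$ {\em admissible} if either $a\in\Omega$, or $a\in\partial\Omega$ and $\Phi(\bar z)=\Phi(z)$. For such $\Phi$ and finite $r\in(0,\delta/2]$ we set
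\[
\Phi_r(x)=r^2\,\Phi(X(x)/r),
\]
extended by zero outside $U$. This function satisfies the Neumann condition. We fix a radial $\Psi\in C_0^\infty(B(0,1))$ with $\Psi(z)=1-|z|^2$ for $|z|\le\frac12$ and $0\le\Psi\le\frac34$ elsewhere. Thus
\begin{equation}\label{Psi}
\min\{|z|^2,\tfrac14\}\le1-\Psi(z)\le4\min\{|z|^2,\tfrac14\}.
\end{equation}
Finally, we define
\begin{align*}
\Theta_\phi(x,y)&=(D\phi(x)|D_xG(x,y))+(D\phi(y)|D_yG(x,y)),\\
Q(\phi,w)&=\int_\Omega w\,\Delta\phi\,dx+\frac12\int_\Omega\int_\Omega\Theta_\phi(x,y)w(x)w(y)\,dx\,dy,\\
\kappa(m)&=4m\Big(\frac m{m_*(a)}-1\Big).
\end{align*}

\begin{lemma}\label{sym}
Let $a\in\overline\Omega$, $0<r\le\delta/2$, and let $w\ge0$ satisfy $|w|_1\le M$.

(a) If $\Phi$ is admissible, then $\Delta\Phi_r$ and $\Theta_{\Phi_r}$ are bounded independently of $r$. In particular $|Q(\Phi_r,w)|\le C$.

(b) For every $N\ge2$,
\begin{equation}\label{vir1}
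\big|Q(\Psi_r,w)-\kappa\big(w\{d\le r/2\}\big)\big|\le C\Big(w\{r/2<d<Nr\}+\frac1N+\frac r\delta\Big).
\end{equation}
Moreover,
\begin{equation}\label{vir2}
\big|Q(\Psi_r,w)-\kappa(|w|_1)\big|\le C\Big(w\{d>r/2\}+\frac r\delta\Big).
\end{equation}
The constants depend only on $\Omega,a,\Phi,\Psi,M$, and $r/\delta=0$ in case (P).
\end{lemma}
{\em Proof:} Let $\omega=|X'|^2$ be the conformal factor, which equals $1$ if $a\in\Omega$. Let $b(z)=r(D\Phi)(z/r)$. Then $\Delta\Phi_r=\omega\,(\Delta\Phi)(X/r)$, $|b|\le Cr$, and $|Db|\le C$.

Let $x,y\in U$ and $z=X(x)$. In the sums below, $z'$ takes the value $X(y)$ if $a\in\Omega$, and the two values $X(y)$ and $\overline{X(y)}$ if $a\in\partial\Omega$. In the latter case $b(\bar z)=\overline{b(z)}$. The representation of $G$ gives
\begin{align}
\Theta_{\Phi_r}(x,y)&=-\frac1{2\pi}\sum_{z'}\frac{(\omega(x)b(z)-\omega(y)b(z')\,|\,z-z')}{|z-z'|^2}+O(r/\delta)\nonumber\\
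&=-\frac{\omega(x)}{2\pi}\sum_{z'}\frac{(b(z)-b(z')\,|\,z-z')}{|z-z'|^2}+O(r/\delta),\label{Theta}
\end{align}
because $|\omega(x)-\omega(y)|\le C|z-z'|$. This expression is bounded.

Suppose next that $d(y)\ge Nr$ with $N\ge2$. Then $D\Phi_r(y)=0$, and $|x-y|\ge cNr$ for all $x$ in the support of $\Phi_r$. By (\ref{DG}),
\begin{equation}\label{far}
|\Theta_{\Phi_r}(x,y)|\le C/N .
\end{equation}
With $N=2$ this covers all $y\notin U$. Since $\Theta_{\Phi_r}$ is symmetric, (a) follows.

Now let $\Phi=\Psi$. Then $b(z)=-2z$ for $|z|\le r/2$. If $d(x),d(y)\le r/2$, we therefore have
\[
\Delta\Psi_r(x)=-4+O(r/\delta),\qquad\Theta_{\Psi_r}(x,y)=\frac8{m_*(a)}+O(r/\delta)
\]
by (\ref{Theta}). These points contribute $\kappa(w\{d\le r/2\})+O(r/\delta)$ to $Q$. The remaining contributions are estimated by (a) and (\ref{far}), which proves (\ref{vir1}). Letting $N\to\infty$ and using that $\kappa$ is Lipschitz on $[0,M]$, we get (\ref{vir2}). $\square$

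\subsection{A sharp Gagliardo--Nirenberg inequality}
This subsection is needed only in Section 5. Let $\cB$ be the set of all functions
\[
x\mapsto\frac{8\lambda^2}{(\lambda^2+|x-x_0|^2)^2},\quad\lambda>0,\ x_0\in\iR^2.
\]
Each of them has mass $8\pi$. We write $\dist(w,\cB)$ for the distance in $L_1(\iR^2)$. Del Pino and Dolbeault \cite{DD} proved that
\begin{equation}\label{GN}
\pi|W|_6^6\le|DW|_2^2\,|W|_4^4\quad\mbox{if }W\in L_4(\iR^2),\ DW\in L_2(\iR^2),
\end{equation}
and that equality holds for $W\ge0$ only if $W^4$ is a multiple of an element of $\cB$.

\begin{lemma}\label{cc}
Let $W_n\in H^1_2(\iR^2)$ be nonnegative, with $|W_n|_4^4\to8\pi$ and $8|DW_n|_2^2\le(1+o(1))|W_n|_6^6$. Then $\dist(W_n^4,\cB)\to0$.
\end{lemma}
{\em Proof:} This is the usual concentration-compactness argument, and it suffices to treat a subsequence. The statement is invariant under translations and under $W\mapsto\lambda^{1/2}W(\lambda\,\cdot)$. So we may assume $|DW_n|_2=1$, and then $|W_n|_6^6\to8$ by (\ref{GN}). On each unit square $R$,
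\[
|W_n|_{L_6(R)}^6\le C|W_n|_{L_4(R)}^4\big(|DW_n|_{L_2(R)}^2+|W_n|_{L_4(R)}^2\big).
\]
Summing over a tiling shows that $\sup_R|W_n|_{L_4(R)}$ is bounded away from zero. After translations, a subsequence thus converges weakly and a.e.\ to some $W\ne0$.

Put $b_1=|W|_4^4/(8\pi)$ and $b_2=|DW|_2^2$. Both numbers lie in $(0,1]$. The Brezis--Lieb lemma and (\ref{GN}), applied to $W$ and to $W_n-W$, give $1\le b_1b_2+(1-b_1)(1-b_2)$. This forces $b_1=b_2=1$. Hence $W_n\to W$ in $L_4\cap L_6$, equality holds in (\ref{GN}) for $W$, and $W^4\in\cB$. $\square$

\section{Proof of the main result}
\subsection{Nonlinear test functions, moments, and local solvability}
\begin{lemma}\label{chain}
Let $u$ be a weak solution on $[0,T)$. Let $H$ be a convex $C^1$ function on a closed interval containing $0$ and the values of $u$, with $H(0)=0$ and $H'$ locally Lipschitz. Let $\eta\ge0$ be bounded and Lipschitz on $\overline\Omega$, and suppose that $\eta$ has compact support or that $H'(0)=0$. Then $y(t)=\int_\Omega\eta H(u(t))\,dx$ satisfies
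\begin{equation}\label{ch1}
\partial_t^\alpha(y-y(0))\le F:=-\int_\Omega\big(Du-uDv\,\big|\,D(\eta H'(u))\big)\,dx
\end{equation}
on every $[0,T']\subset[0,T)$. If moreover $u\ge0$, $H\in C^2$, and $\eta$ has compact support, then
\begin{equation}\label{ch2}
F\le\int_\Omega\Big(-\eta H''(u)|Du|^2-(DH(u)|D\eta)+\eta u\big[uH'(u)-H(u)\big]+H(u)(Dv|D\eta)\Big)dx.
\end{equation}
\end{lemma}
{\em Proof:} By (\ref{DG}), $Dv$ is bounded on $(0,T')\times\Omega$. We also have $u(0)=u_0$, by formula (\ref{mild}) below. Convolving (\ref{weak}) with $h_n$ yields, for a.a.\ $t$,
\[
\int_\Omega\Big(\psi\,\partial_t[k_n*(u-u_0)]+\big(h_n*[Du-uDv]\,\big|\,D\psi\big)\Big)dx=0,\quad\psi\in H^1_2(\Omega).
\]
Take $\psi=\eta H'(u(t))$. For fixed $x$, apply (\ref{fund}) to $w=u-u_0$ and the convex function $H(u_0+\cdot)-H(u_0)$. We obtain
\[
\partial_t[k_n*(y-y(0))]\le-\int_\Omega\big(h_n*[Du-uDv]\,\big|\,D(\eta H'(u))\big)\,dx.
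\]
The right-hand side tends to $F$ in $L_1([0,T'])$, and $k_n*(y-y(0))\to k*(y-y(0))$ uniformly. This proves (\ref{ch1}).

For (\ref{ch2}), put $\psi=\eta[uH'(u)-H(u)]\ge0$. Then $uD(\eta H'(u))=D\psi+H(u)D\eta$. The equation for $v$ gives $\int(Dv|D\psi)\le\int u\psi$, since $v\ge0$ in case (N). $\square$

\medskip
We turn to linear functionals of $u$. Let $\phi$ be a linear combination of functions $\Phi_r$ as in Section \ref{secG}, and put
\[
J(t)=\int_\Omega u(t)\phi\,dx,\qquad q(t)=Q(\phi,u(t)).
\]
Take $\psi=\phi$ in (\ref{weak}), integrate by parts, and symmetrize the drift term in $x$ and $y$. This gives
\begin{equation}\label{mom}
k*(J-J(0))=1*q,\qquad J=J(0)+g_\alpha*q.
\end{equation}
For $t<0$ we set $u(t)=u_0$ and $q(t)=0$. Lemma \ref{kernel}, with $\beta=\alpha$ and with $\beta=1-\alpha$, then yields for all $h>0$
\begin{align}
J(t)-J(t-h)&=\int_0^\infty K_{\alpha,h}(\tau)\,q(t-\tau)\,d\tau,\label{A}\\
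\int_0^hq(t-\tau)\,d\tau&=\int_0^\infty K_{1-\alpha,h}(\tau)\,J(t-\tau)\,d\tau.\label{B}
\end{align}

\begin{prop}\label{local}
Under (H1) and (H2) there is a unique weak solution $u$ on a maximal interval $[0,T)$. It is nonnegative and $|u(t)|_1=M$ for all $t$. If $T<\infty$, then $u$ is unbounded, the family $\{u(t)\}_{t<T}$ is tight, and $u(t)$ converges weakly as $t\to T$ to a measure $u(T)$ on $\overline\Omega$ of mass $M$.
\end{prop}
{\em Proof:} The construction is standard, cf.\ \cite{LLW}. For a vector field $\mathbf f$, let $\dv\mathbf f$ be the functional $\psi\mapsto-\int(\mathbf f|D\psi)$ on $H^1_2(\Omega)$. If $\mathbf f\in L_2((0,T')\times\Omega)$, the linear problem $\partial_t^\alpha(u-u_0)-\dv(Du-\mathbf f)=0$ has exactly one solution with $u\in L_2([0,T'];H^1_2)$ and $k*(u-u_0)\in{}_0H^1_2([0,T'];(H^1_2)')$, see \cite{ZW}. By subordination \cite[Chapter 3]{Ba} it is given by
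\begin{equation}\label{mild}
u(t)=S(t)u_0-\int_0^tP(t-s)\dv\mathbf f(s)\,ds,
\end{equation}
where
\[
S(t)=\int_0^\infty\xi_\alpha(s)e^{st^\alpha\Delta}\,ds,\qquad P(t)=\alpha t^{\alpha-1}\int_0^\infty s\,\xi_\alpha(s)e^{st^\alpha\Delta}\,ds.
\]
Here $e^{t\Delta}$ is the (Neumann) heat semigroup, and the Wright function $\xi_\alpha$ is a probability density with finite moments of all positive orders.

Let $E=L_1(\Omega)\cap L_\infty(\Omega)$. The Gaussian bound for the gradient of the heat kernel gives $|e^{t\Delta}\dv\mathbf f|_E\le C(1+t^{-1/2})|\mathbf f|_E$. Hence
\[
|S(t)u_0|_E\le|u_0|_E,\qquad|P(t)\dv\mathbf f|_E\le C(t^{\alpha-1}+t^{\alpha/2-1})|\mathbf f|_E.
\]
By (\ref{DG}), $u\mapsto uDv$ is a bounded quadratic map on $E$. The contraction principle, applied to (\ref{mild}) with $\mathbf f=uDv$, gives local existence and uniqueness. If $T<\infty$ and $|u(t)|_E$ stays bounded, then the part of the integral in (\ref{mild}) over $(0,T)$ is a known bounded function of $t\in[T,T+1]$, and the same argument continues $u$ beyond $T$.

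Apply Lemma \ref{chain} with $\eta=1$ and $H(s)=\frac12\min\{s,0\}^2$. Since $Dv$ is bounded on $[0,T']$, Young's inequality gives $F\le Cy$. Thus $y\le Cg_\alpha*y$ by Lemma \ref{ode}(a), so $y=0$ and $u\ge0$.

In case (N), the mass is conserved by (\ref{weak}) with $\psi=1$. In case (P), (\ref{mom}) and Lemma \ref{sym}(a) give
\[
\Big|\int(u(t)-u_0)\Psi(x/r)\,dx\Big|\le Ct^\alpha r^{-2}.
\]
Letting $r\to\infty$ proves conservation of mass. The constant then depends only on $\alpha$ and $M$, and tightness on bounded time intervals follows.

Finally, by (\ref{A}) and Lemma \ref{sym}(a), every $J$ as above is uniformly H\"older continuous on $[0,T)$. By a partition of unity, the functions $\phi$ are dense among the continuous functions with compact support in $\overline\Omega$. So $u(t)$ converges as $t\to T$. $\square$

\medskip
If $T<\infty$, then (\ref{mom})--(\ref{B}) extend to $t=T$ by continuity.

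\subsection{Local boundedness for small mass}
\begin{satz}\label{eps}
There is $\varepsilon_0=\varepsilon_0(\Omega)>0$ with the following property. Let $u$ be the solution on $[0,T)$, $T\le\infty$. Let $x_0\in\overline\Omega$ and $r\in(0,1]$, and suppose that
\[
\int_{\Omega\cap B(x_0,r)}u(t)\,dx\le\varepsilon_0,\quad0\le t<T.
\]
Then $u\le C$ on $(0,T)\times(\Omega\cap B(x_0,r/8))$, where $C=C(\Omega,r,M,|u_0|_\infty)$.
\end{satz}
{\em Proof:} Write $B_s=\Omega\cap B(x_0,s)$. By (\ref{DG}) and Minkowski's inequality,
\begin{equation}\label{Dv}
|Dv(t)|_{L_{3/2}(B_s)}\le CMs^{1/3},\quad s>0.
\end{equation}

We begin with a bound in $L_3$. Let $0\le\zeta\le1$ be a cut-off function supported in $B(x_0,r)$ and equal to $1$ on $B(x_0,r/2)$. Use Lemma \ref{chain} with $H(s)=s^3$ and $\eta=\zeta^{12}$. Put $w=u^{3/2}$, $W=\zeta^6w$, and $Y=\int\eta|Dw|^2$. Since $H''(u)|Du|^2=\frac83|Dw|^2$, (\ref{ch2}) and Young's inequality give
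\[
F\le-2Y+2\int\eta u^4+C\int\zeta^{10}w^2+C\int\zeta^{11}w^2|Dv|.
\]
Apply the embedding $H^1_1(\Omega)\hookrightarrow L_2(\Omega)$ to $\zeta^6u^2$, and note that $Du^2=\frac43u^{1/2}Dw$. By the Cauchy--Schwarz inequality,
\[
\int\eta u^4\le C_\Omega\Big(\int_{B_r}u^{1/2}\big(\tfrac43\zeta^6|Dw|+C\zeta^5w\big)\Big)^2\le C_\Omega\,\varepsilon_0\Big(4Y+C\int\zeta^{10}w^2\Big).
\]
We choose $\varepsilon_0=1/(8C_\Omega)$. H\"older's inequality yields
\begin{align*}
\int\zeta^{10}w^2&=\int W^{5/3}u^{1/2}\le M^{1/2}|W|_{10/3}^{5/3},\\
\int\zeta^{11}w^2|Dv|&=\int W^{11/6}u^{1/4}|Dv|\le M^{1/4}|W|_{22}^{11/6}|Dv|_{L_{3/2}(B_r)}.
\end{align*}
Moreover $y\le\int\zeta^{10}w^2$ and $|W|_{H^1}^2\le2Y+C\int\zeta^{10}w^2$. By (\ref{Dv}) and Sobolev's embedding we arrive at
\[
F+y\le-\tfrac12|W|_{H^1}^2+C|W|_{H^1}^{5/3}+C|W|_{H^1}^{11/6}\le C.
\]
Lemma \ref{ode}(b) shows that $u(t)$ is bounded in $L_3(B_{r/2})$, uniformly in $t$. Splitting the integral that defines $Dv$ into the parts over $B_{r/2}$ and its complement, we conclude from (\ref{DG}) that $|Dv|\le C$ on $(0,T)\times B_{r/4}$.

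We now run Moser's iteration in the form due to Alikakos \cite{Al}. Set $r_j=\frac r8(1+2^{-j})$ and $A_j=\sup_t\int_{B_{r_j}}u^{2^j}dx$, so that $A_0\le M$. For $j\ge1$ let $p=2^j$. Choose a cut-off function $\zeta$ supported in $B(x_0,r_{j-1})$, equal to $1$ on $B(x_0,r_j)$, with $|D\zeta|\le Cp$. Use (\ref{ch1}) with $H(s)=s^p$ and $\eta=\zeta^8$, and put $w=u^{p/2}$ and $W=\zeta^4w$. Then
\begin{align*}
F&=\int\Big(-\tfrac{4(p-1)}p\eta|Dw|^2-2w(Dw|D\eta)+2(p-1)\eta w(Dv|Dw)+pw^2(Dv|D\eta)\Big)\\
&\le-\int\eta|Dw|^2+Cp^2\int\zeta^6w^2.
\end{align*}
Since $\int\zeta^6w^2=\int W^{3/2}w^{1/2}\le|W|_3^{3/2}A_{j-1}^{1/2}$, it follows that
\[
F+y\le-\tfrac12|W|_{H^1}^2+Cp^2|W|_{H^1}^{3/2}A_{j-1}^{1/2}\le Cp^8A_{j-1}^2,
\]
with $C\ge1$ independent of $j$. Lemma \ref{ode}(b) gives $A_j\le\max\{|u_0|_\infty^p,Cp^8A_{j-1}^2\}$. The numbers $a_j=\max\{|u_0|_\infty,A_j^{2^{-j}}\}$ therefore satisfy $a_j\le(C2^{8j})^{2^{-j}}a_{j-1}$. So they are bounded, and the assertion follows as $j\to\infty$. $\square$

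\subsection{The mass of an atom}\label{secatom}
In view of the applications we consider a sequence of solutions. Fix $a\in\overline\Omega$ and its chart $X:U\to\iR^2$. Let $u_n$ be solutions of mass at most $M$, with maximal existence times $T_n$. Let $t_n\in(0,T_n]$ be finite, let $r_n>0$, and put $\sigma_n=r_n^{2/\alpha}$. For $\tau\ge0$ let $\nu_n(\tau)$ be the image of the measure $u_n(t_n-\sigma_n\tau)|_U$ under the map $X/r_n$. We assume that
\begin{equation}\label{conc}
\frac{r_n}\delta\to0,\qquad\frac{\sigma_n}{t_n}\to0,\qquad\nu_n(0)\to m\delta_0\ \mbox{ vaguely, with }m>0.
\end{equation}
In case (P) the first condition is void.

\begin{prop}\label{key}
If (\ref{conc}) holds, then $m=m_*(a)$. Moreover $\nu_n(\tau)\to m\delta_0$ vaguely, locally uniformly in $\tau\in[0,\infty)$.
\end{prop}
{\em Proof:} We first construct a limit. Let $\Phi$ be admissible and $\ell>0$. For large $n$ we may use $\phi=\Phi_{\ell r_n}$ in (\ref{A}). By (\ref{zero}) and Lemma \ref{sym}(a),
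\begin{equation}\label{equi}
\Big|\int\Phi(z/\ell)\,d\big(\nu_n(\tau)-\nu_n(\tau')\big)\Big|\le C\ell^{-2}|\tau-\tau'|^\alpha,\quad\tau,\tau'\ge0,
\end{equation}
where $C$ does not depend on $n$ or $\ell$. The functions $\Phi(\cdot/\ell)$ are dense among the compactly supported continuous functions on $\iR^2$, or on the closed upper half plane if $a\in\partial\Omega$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $\nu_n(\tau)\to\nu(\tau)$ vaguely, locally uniformly in $\tau$. It suffices to prove the assertions along such a subsequence.

We have $\nu(0)=m\delta_0$. Take $\Phi=\Psi$ and $\tau'=0$ in (\ref{equi}), and let first $n\to\infty$ and then $\ell\to\infty$. This shows that every $\nu(\tau)$ has total mass $m$.

Next, put
\[
e_\ell(\tau)=\nu(\tau)\{|z|\ge\ell/2\},\qquad q_{n,\ell}(\tau)=Q\big(\Psi_{\ell r_n},u_n(t_n-\sigma_n\tau)\big),
\]
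with $q_{n,\ell}(\tau)=0$ if $\sigma_n\tau>t_n$. For fixed $\tau$ the latter happens only for finitely many $n$. We have $|q_{n,\ell}|\le C$. Vague convergence implies
\[
\limsup_{n\to\infty}\big|\nu_n(\tau)\{|z|\le\ell/2\}-m\big|\le e_\ell(\tau),\qquad\limsup_{n\to\infty}\nu_n(\tau)\{\ell/2\le|z|\le N\ell\}\le e_\ell(\tau).
\]
We insert this in (\ref{vir1}) and let $N\to\infty$. The result is
\begin{equation}\label{qlim}
\limsup_{n\to\infty}|q_{n,\ell}(\tau)-\kappa(m)|\le Ce_\ell(\tau),\quad\tau>0.
\end{equation}

We now show that $\nu$ is constant. Fix $h>0$. In the rescaled variables, (\ref{A}) reads
\[
\ell^2\int\Psi(z/\ell)\,d\big(\nu_n(0)-\nu_n(h)\big)=\int_0^\infty K_{\alpha,h}\,q_{n,\ell}\,d\tau=\int_0^\infty K_{\alpha,h}\,\big(q_{n,\ell}-\kappa(m)\big)\,d\tau .
\]
The second equality holds because $K_{\alpha,h}$ has mean zero. Let $n\to\infty$. Since $\nu(h)$ has mass $m$, Fatou's lemma and (\ref{qlim}) give
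\[
\int_{|z|\le\ell/2}|z|^2\,d\nu(h)\le\ell^2\int\big(1-\Psi(z/\ell)\big)\,d\nu(h)\le C\int_0^\infty|K_{\alpha,h}(\tau)|\,e_\ell(\tau)\,d\tau.
\]
As $\ell\to\infty$, the right-hand side tends to $0$ by dominated convergence. Hence $\nu(h)=m\delta_0$ for all $h>0$.

It remains to determine $m$. We now know that $e_1\equiv0$, so $q_{n,1}\to\kappa(m)$ pointwise and boundedly. The rescaled form of (\ref{B}) is
\[
\int_0^1q_{n,1}(\tau)\,d\tau=\int_0^\infty K_{1-\alpha,1}(\tau)\Big(\int\Psi\,d\nu_n(\tau)\Big)d\tau.
\]
By dominated convergence and (\ref{zero}),
\[
\kappa(m)=m\int_0^\infty K_{1-\alpha,1}\,d\tau=0.
\]
Since $m>0$, this means $m=m_*(a)$. $\square$

\begin{satz}\label{atom}
Let $u_n$ be solutions of mass at most $M$, and let $t_n\in(0,T_n]$ be finite with $\inf_nt_n>0$. Suppose that $u_n(t_n)\to\mu$ vaguely. Then $\mu(\{a\})\in\{0,m_*(a)\}$ for every $a\in\overline\Omega$.
\end{satz}
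{\em Proof:} Let $m=\mu(\{a\})>0$. The image of $\mu|_U$ under $X/r$ tends vaguely to $m\delta_0$ as $r\to0$. By a diagonal argument, (\ref{conc}) holds if $r_n\to0$ slowly enough. Now apply Proposition \ref{key}. $\square$

\subsection{The final step}
Let $T<\infty$, let $\mu=u(T)$ be the measure from Proposition \ref{local}, and let $\cS$ be the set of its atoms. Theorem \ref{atom}, with $u_n=u$ and $t_n=T$, gives $\mu(\{a\})=m_*(a)$ for all $a\in\cS$. In particular $\cS$ is finite.

Let $x_0\in\overline\Omega\setminus\cS$. Some closed ball around $x_0$ has $\mu$-measure less than $\varepsilon_0$, and the same is then true of $u(t)$ for $t$ close to $T$. For the remaining times $u$ is bounded. After decreasing the radius, Theorem \ref{eps} therefore applies, and $u$ is bounded near $x_0$. In case (P), tightness shows that Theorem \ref{eps} applies with $r=1$ whenever $|x_0|$ is large, with a bound independent of $x_0$. So $u$ is bounded outside every neighbourhood of $\cS$. As $u$ is unbounded, $\cS$ is not empty. It also follows that $\mu$ has a density $f$ on $\overline\Omega\setminus\cS$. This proves (\ref{quant}).

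Suppose that $f\equiv0$. Choose a radial $\Phi\in C_0^\infty(B(0,1))$ with $0\le\Phi\le1$ and $\Phi=1$ near $0$. Let $\phi$ be the sum over $a\in\cS$ of the functions $r^{-2}\Phi_r$ attached to $a$. We take $r$ so small that their supports are disjoint and $\int u_0\phi<M$. Then $I(t)=M-\int u(t)\phi$ is nonnegative and continuous on $[0,T]$, with $I(0)>0$ and $I(T)=0$.

We have $\phi=1$ on an open neighbourhood $O$ of $\cS$. Hence $\Delta\phi=0$ on $O$ and $\Theta_\phi=0$ on $O\times O$. By Lemma \ref{sym}(a), the function $q(t)=Q(\phi,u(t))$ satisfies
\[
|q(t)|\le C\int_{\Omega\setminus O}u(t)\,dx\to0\quad\mbox{as }t\to T.
\]
By (\ref{mom}), $k*I=1*(I(0)k-q)$. Near $T$ we have $I(0)k-q\ge\frac12I(0)k(T)>0$. Lemma \ref{ode}(c) now yields $I(T)>0$, a contradiction.

Thus $f\not\equiv0$, and $M=\sum_{a\in\cS}m_*(a)+\int f>M_*$. Theorem \ref{main} is proved. $\square$

\section{Optimality of the critical mass}
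The next result is a localized version of the virial argument. For $\alpha=1$ compare \cite{Na} and \cite{Wei}, and for $\alpha<1$ under a moment condition see \cite{LLW}.

\begin{satz}\label{blow}
Let $\alpha\in(0,1)$ and assume (H1) and (H2). Let $a\in\overline\Omega$ and $M>m_*(a)$. There is $\theta=\theta(\alpha,\Omega,a,M)\in(0,\frac12)$ such that $T^\alpha\le\theta r^2$ whenever $0<r<\theta\delta$ and
\begin{equation}\label{small}
\int_\Omega u_0\,\min\Big\{1,\frac{|x-a|^2}{r^2}\Big\}\,dx\le\theta^2 .
\end{equation}
Consequently, in case (P) every solution with $M>8\pi$ blows up in finite time. In case (N), for every $M>4\pi$ there are solutions of mass $M$ that blow up in finite time.
\end{satz}
{\em Proof:} Put $I(t)=M-r^{-2}\int u(t)\Psi_r$ and $q(t)=Q(\Psi_r,u(t))$. By (\ref{Psi}), (\ref{small}), and (\ref{mom}),
\[
u(t)\{d>r/2\}\le4I(t),\qquad I(0)\le C\theta^2,\qquad I=I(0)-r^{-2}g_\alpha*q.
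\]
Let $t_1^\alpha=\theta r^2$ and suppose that $T>t_1$. Since $|q|\le C$, we have $I\le C\theta$ on $[0,t_1]$. By (\ref{vir2}), $q\ge\kappa(M)-C\theta\ge\frac12\kappa(M)>0$ on this interval if $\theta$ is small. Therefore
\[
0\le I(t_1)\le C\theta^2-\frac{\kappa(M)\,\theta}{2\Gamma(1+\alpha)},
\]
which is impossible for small $\theta$.

In case (P) we have $\delta=\infty$, and (\ref{small}) holds for large $r$ by dominated convergence. In case (N), take $a\in\partial\Omega$, fix $r$, and let $u_0$ be supported close enough to $a$. $\square$

\medskip
Together with Theorem \ref{main} this proves (\ref{dich}).

\section{Applications of mass quantization}
We first determine the shape of a concentrating solution. The link between the functional $\int\sqrt u$ and the inequality (\ref{GN}) was discovered for $\alpha=1$ by Blanchet, Carlen and Carrillo \cite{BCC}. This functional is concave, so it can be treated by Lemma \ref{chain}. The corresponding test function is one of the negative powers used in \cite[Section 3.2]{Z}. Below, $\chi_A$ is the characteristic function of a set $A$.

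\begin{lemma}\label{bubble}
In the setting of Section \ref{secatom}, let $a\in\Omega$ and assume (\ref{conc}). Then for large $n$ there are $s_n\in(t_n-2\sigma_n,t_n-\sigma_n)$ such that
\[
\dist\big(u_n(s_n)\chi_{B(a,r_n)},\cB\big)\to0 .
\]
\end{lemma}
{\em Proof:} We drop the index $n$ from $u_n$, $r_n$, $\sigma_n$ and write $B_s=B(a,s)$. A bar denotes the mean value over the interval $(t_n-2\sigma,t_n-\sigma)$. Let $0\le\zeta\le1$ be smooth, supported in $B_r$, and equal to $1$ on $B_{r/2}$, with $|D^j\zeta|\le Cr^{-j}$ for $j=1,2$. Put
\[
w=u^{1/4},\qquad Y=\int\zeta^6|Dw|^2,\qquad Z=\int\zeta^6u^{3/2},\qquad Z_0=\int_{B_{r/2}}u^{3/2}.
\]
By Proposition \ref{key}, $\int_{B_{cr}}u\to8\pi$ for each $c>0$, uniformly on the time interval. H\"older's inequality on $B_{cr}$, with $c$ arbitrarily small, shows that $rZ_0\to\infty$ uniformly.

Use Lemma \ref{chain} with $\eta=\zeta^6$ and $H(s)=2\sqrt\varepsilon-2\sqrt{s+\varepsilon}$, where $\varepsilon>0$. We have $|H(s)|\le2\sqrt s$ and $sH'(s)-H(s)\le\sqrt s$. Also $\int_{B_r}\sqrt u\le Cr$ at all times. Integrate the second term in (\ref{ch2}) by parts, and estimate the last term by H\"older's inequality and (\ref{Dv}). This gives
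\[
F\le-8\int\zeta^6|D(u+\varepsilon)^{1/4}|^2+Cr^{-1}+Z+Cr^{-2/3}Z^{1/3}.
\]
Since $|y|\le Cr$ at all times, (\ref{ch1}) and Lemma \ref{kernel} with $\beta=1-\alpha$ imply $\overline F\ge-C\sigma^{-\alpha}r=-Cr^{-1}$. Let $\varepsilon\to0$. By monotone convergence, $W=\zeta^3w$ lies in $H^1_2(\iR^2)$ for a.a.\ times in the interval, and
\[
8\overline Y\le\overline Z+Cr^{-1}+Cr^{-2/3}\overline Z^{\,1/3}=(1+o(1))\overline Z .
\]

Let $0\le\zeta_1\le1$ vanish on $B_{r/4}$ and equal $1$ outside $B_{r/2}$, with $|D\zeta_1|\le C/r$. By Sobolev's inequality and the Cauchy--Schwarz inequality,
\[
Z-Z_0\le C\Big(\int|D(\zeta_1\zeta^3w^3)|\Big)^2\le C\big(Y+r^{-1}\big)\int_{B_r\setminus B_{r/4}}u=o(1)\big(Y+r^{-1}\big).
\]
Hence $8\overline Y\le(1+o(1))\overline{Z_0}$. Moreover $|DW|_2\le Y^{1/2}+Cr^{-1/2}$ and $|W|_6^6\ge Z_0$. So the inequality $8|DW|_2^2\le(1+o(1))|W|_6^6$ holds in the mean, and therefore at some time $s_n$. Finally $|W|_4^4\to8\pi$ and $|W^4-u\chi_{B_r}|_1\to0$ uniformly. Lemma \ref{cc} completes the proof. $\square$

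\medskip
In the plane, equation (\ref{KS}) is invariant under $u\mapsto\lambda^2u(\lambda^{2/\alpha}t,\lambda x)$. The self-similar blow-up rate is thus $(T-t)^{-\alpha}$. It never occurs.

\begin{satz}\label{typeII}
In the situation of Theorem \ref{main}, let $a\in\cS$. Then for every $c>0$
\begin{equation}\label{rate}
\lim_{t\to T}\int_{\Omega\cap B(a,\,c(T-t)^{\alpha/2})}u(t)\,dx=m_*(a).
\end{equation}
In particular $(T-t)^\alpha|u(t)|_\infty\to\infty$ as $t\to T$. If $a\in\Omega$, then also
\[
\lim_{h\to0}\ \inf_{T-2h<t<T-h}\dist\big(u(t)\chi_{B(a,h^{\alpha/2})},\cB\big)=0.
\]
\end{satz}
{\em Proof:} Condition (\ref{conc}) holds with $u_n=u$, $t_n=T$, and any sequence $r_n\to0$. Proposition \ref{key} with $\tau=1$ gives (\ref{rate}). Hence $\liminf_{t\to T}(T-t)^\alpha|u(t)|_\infty\ge m_*(a)/(\pi c^2)$ for every $c>0$. The last assertion is Lemma \ref{bubble}. $\square$

\medskip
Theorem \ref{atom} allows $t_n\to\infty$, so it also controls global solutions.

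\begin{satz}\label{sub}
Let $\alpha\in(0,1)$, assume (H1) and (H2), and let $M<M_*$. Then $u$ is bounded on $(0,\infty)\times\Omega$. In case (P), for every $\varepsilon>0$ there is $c=c(\alpha,M,\varepsilon)>0$ such that
\begin{equation}\label{spread}
\int_{B(x_0,\,ct^{\alpha/2})}u(t)\,dx\le\varepsilon,\quad t>0,\ x_0\in\iR^2.
\end{equation}
\end{satz}
{\em Proof:} Suppose that $u$ is unbounded. By Theorem \ref{eps} there are $t_n$ and $x_n$ with $\int_{\Omega\cap B(x_n,1/n)}u(t_n)>\varepsilon_0$. Since $u$ is bounded on finite time intervals, $t_n\to\infty$. In case (P) we translate $x_n$ to the origin, and in case (N) we may assume that $x_n$ converges. A vague limit of a subsequence then has an atom of mass at most $M<M_*$. This contradicts Theorem \ref{atom}.

If (\ref{spread}) fails for every $c$, there are solutions $u_n$ of mass $M$ which violate it with $c=1/n$. By translation and scaling we may take $x_0=0$ and $t=1$. A vague limit of $u_n(1)$ then has an atom at $0$, and we reach the same contradiction. $\square$

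\medskip
At the critical mass, boundedness is lost. For $\alpha=1$ this phenomenon was found in \cite{BCM}.

\begin{satz}\label{crit}
Let $\alpha\in(0,1)$ and assume (P) and (H2) with $M=8\pi$. Then there are times $s_n\to\infty$ with $\dist(u(s_n),\cB)\to0$. If $\int|x|^2u_0\,dx<\infty$, then $|u(s_n)|_\infty\to\infty$.
\end{satz}
{\em Proof:} Take $a=0$ and put $I_r(t)=\int u(t)(1-\Psi(x/r))\,dx$. Since $\kappa(M)=0$, (\ref{vir2}) and (\ref{Psi}) give $|Q(\Psi_r,u)|\le CI_r$. Thus $I_r\le I_r(0)+Cr^{-2}g_\alpha*I_r$ by (\ref{mom}). Iterating this inequality, we get
\begin{equation}\label{gron}
I_r(t)\le I_r(0)\,E_\alpha(Ct^\alpha r^{-2}),\qquad E_\alpha(s)=\sum_{j=0}^\infty\frac{s^j}{\Gamma(1+j\alpha)}.
\end{equation}
We have $I_r(0)\to0$ as $r\to\infty$. Take $r_n=n$, and let $t_n/\sigma_n\to\infty$ so slowly that $I_{r_n}(t_n)\to0$. Then (\ref{conc}) holds with $m=8\pi$. Lemma \ref{bubble} provides times $s_n\to\infty$. As the total mass is $8\pi$, the mass of $u(s_n)$ outside $B(0,r_n)$ tends to zero. This proves the first assertion.

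Let $\lambda_n$ and $x_n$ be the parameters of elements of $\cB$ that approximate $u(s_n)$. Suppose that $u_0$ has finite second moment. Multiplying (\ref{gron}) by $r^2$ and letting $r\to\infty$ shows that $\int|x|^2u(t)\le\int|x|^2u_0$ for all $t$. So the family $\{u(t)\}$ is tight, and $\lambda_n$ and $x_n$ are bounded. If $\lambda_n$ had a positive limit point, Fatou's lemma would produce an element of $\cB$ with finite second moment, and there is none. Hence $\lambda_n\to0$. Since the mass of $u(s_n)$ in $B(x_n,\lambda_n)$ tends to $4\pi$, it follows that $|u(s_n)|_\infty\to\infty$. $\square$

\end{document}
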